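\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,tikz,etoolbox}
\AtEndEnvironment{proof}{\null\hfill\ensuremath\square}

\title{Packing Circles into Arbitrary Triangles with Optimal Worst-Case Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every triangle, the largest area $a^*$ such that all sets of circles of combined area at most $a^*$ can be packed into it. It is the smaller of two numbers: the area of the incircle, and the combined area of the \emph{twincircles}, the largest two equal circles that fit. Fekete, Morr, and Scheffer proved this for right and obtuse triangles and conjectured it for acute ones. We prove their conjecture in full.

The proof needs no computer assistance and yields a recursive packing algorithm with quadratic running time. The algorithm distributes the largest circles greedily among three groups and stops as soon as the remaining circles fit into the sharpest corner. We also show that the same formula is false for rectangles.
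\end{abstract}

\section{Introduction}

How much circle area can a triangle be guaranteed to hold, if nothing is known about the individual circles?

Deciding whether given circles fit into a container is $\mathsf{NP}$-hard, even for a square container, as shown by Demaine, Fekete, and Lang~\cite{DFL}. It is therefore useful to have sufficient conditions that involve only the combined area. The best such bound, divided by the area of the container, is called the \emph{critical density}. The classical example is due to Moon and Moser~\cite{MM}: for squares in a square, the critical density is $1/2$.

For circles, the first tight results come from the \emph{Split Packing} algorithm of Fekete, Morr, and Scheffer~\cite{FMS}. They showed that the critical density of a square container is $\pi/(3+2\sqrt2)$, and they proved the following for triangles.

\begin{theorem}[\cite{FMS}]\label{th:fms}
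A set of circles can be packed into a right or obtuse triangle if its combined area is at most the area of the incircle.
\end{theorem}

This fails for some acute triangles, because two equal circles can be a worse instance than one. The \emph{twincircles} of a shape are the largest two equal circles that can be packed into it. It is conjectured in~\cite{FMS} that these are the only two obstacles: a set of circles fits into a triangle whenever its area exceeds neither that of the incircle nor that of the twincircles. The equilateral case is announced there (see also Morr's thesis~\cite{Morr}). The symmetric two-way split behind it applies to isosceles triangles whose base is the longest side, and we claim no novelty for those. For general acute triangles, the two subcontainers used by Split Packing may overlap.

Later work has established the critical densities for circles in a circle~\cite{FKS}, for squares in a circle~\cite{FGJ}, and for regular octagons in a square~\cite{BFK}. Oh and Gilbert~\cite{OG} gave a dynamic version of Split Packing for squares and right triangles. To our knowledge, the conjecture on acute triangles has remained open.

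\subsection{Results}

We prove the conjecture for all triangles (Theorem~\ref{th:main}). If a triangle has inradius $R$ and longest side $c$, then every set of circles with combined area at most
\begin{equation}\label{eq:astar}
 a^*=\pi R^2\,\min\Bigl\{1,\ \frac{2c^2}{(c+2R)^2}\Bigr\}
\end{equation}
can be packed into it, and no larger bound has this property. Thus the incircle is the worst case if $c\ge(2+2\sqrt2)R$, and the twincircles are the worst case otherwise. For acute and right triangles our proof is self-contained; Theorem~\ref{th:fms} is used only for obtuse ones.

A packing can be computed with $\mathcal O(n^2)$ operations for $n$ circles. We also give a rectangle for which three equal circles are worse than both the incircle and the twincircles, so the statement does not extend to convex quadrilaterals.

\subsection{Key Ideas}

Three ingredients come from~\cite{FMS}. The first is to split the circles greedily, as in Graham's scheduling rule~\cite{Graham}. The second is that a group without small circles does not use the corners of its subcontainer, so these corners may overlap other subcontainers. The third is to cut an acute triangle into four similar ones, as on the left of Fig.~\ref{fig:arr}. This subdivision is tried in~\cite{FMS} with a greedy split into four groups, and an instance is given on which that strategy fails.

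We change the way the groups are formed. Only \emph{three} groups are filled greedily, starting with the largest circles. All circles that have not yet been assigned form the fourth group, the \emph{tail}, which goes into the sharpest corner. We stop at the \emph{first} moment at which the tail is small enough to avoid the other three groups. Since the tail holds all the small circles, each of the other groups has rounded corners. Since we could not stop one step earlier, these groups are light enough to fit next to each other.

This leaves two situations with large circles. If one circle has at least half of the total area, a single cut suffices. If the two largest circles are too large to lie side by side on the shortest side, we place them in a zigzag, as on the right of Fig.~\ref{fig:arr}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95]
 \draw (0,0) node[below]{$A$} -- (4.826,0) node[below]{$C$} -- (4.097,2.549) node[above]{$B$} -- cycle;
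 \draw (2.413,0) -- (4.462,1.275) -- (2.049,1.275) -- cycle;
 \node at (1.6,0.42) {$G_A$}; \node at (3.6,1.7) {$G_B$};
 \node at (3.95,0.42) {$G_C$}; \node at (2.95,0.85) {$G_0$};
 \begin{scope}[xshift=6cm]
 \draw[fill=black!12] (0,0) -- (2.598,0) -- (2.598,1.617) -- cycle;
 \draw (0,0) node[below]{$A$} -- (4.826,0) node[below]{$C$} -- (4.097,2.549) node[above]{$B$} -- cycle;
 \draw[fill=black!35] (3.175,0.577) circle (0.577) node {$2$};
 \draw[fill=black!35] (3.752,1.655) circle (0.577) node {$1$};
 \node at (1.9,0.55) {$\Delta$};
 \end{scope}
\end{tikzpicture}
\caption{Left: the four positions, drawn for groups of equal area. Right: the zigzag.}
\label{fig:arr}
\end{figure}

\section{Incircles and Twincircles}

All sets of circles are finite, and packed circles may touch. We scale the container $T=ABC$ to have inradius~$1$, and denote its incenter by $I$. Its angles at $A,B,C$ are $\alpha\le\beta\le\gamma$, and the opposite sides have lengths $a\le b\le c$. Put
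\[
 x=\cot\tfrac\alpha2\ \ge\ y=\cot\tfrac\beta2\ \ge\ z=\cot\tfrac\gamma2 .
\]
Then $a=y+z$, $b=x+z$, and $c=x+y$. The area of $T$ equals its semiperimeter $\sigma=x+y+z=xyz$. By the AM--GM inequality $\sigma\ge3\sqrt3$, so $x\ge\sqrt3$ and $c\ge2\sqrt3$.

A circle of radius $r\le1$ lies \emph{in corner $V$} if its center is $rI+(1-r)V$, so that it touches both sides at the vertex $V$.

\begin{lemma}\label{lm:twin}
The twincircles of $T$ have radius $\rho=c/(c+2)$.
\end{lemma}
\begin{proof}
The possible centers of a circle of radius $r$ form a copy of $T$ scaled by $1-r$. Two such circles fit if and only if its diameter $(1-r)c$ is at least $2r$.
\end{proof}

The bound~\eqref{eq:astar} is therefore $\pi\kappa^2$, where
\[
 \kappa=\min\{1,\sqrt2\rho\}.
\]
We have $\kappa=1$ if and only if $c\ge2+2\sqrt2$. This includes all right and obtuse triangles: there $z\le1$, so $c^2\ge4xy=4(1+c/z)\ge4+4c$.

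We use the following parameters throughout, where $V\in\{A,B,C\}$:
\[
 (q_A,q_B,q_C)=\frac{(a,b,c)}{\sigma},\qquad p_V=1-q_V,\qquad P_V=\kappa p_V,\qquad q=\kappa q_A .
\]
The altitude through $V$ has length $2/q_V$. The $q_V$ sum to $2$, the $p_V$ sum to $1$, and $p_A\ge p_B\ge p_C>0$. In particular, $q_A\le2(1-q_B)$.

\begin{lemma}\label{lm:const}
If $T$ is not obtuse, then $\kappa>0.8965$ and $q<0.6$. Moreover, $P_A+P_C\ge\kappa/2$, and each of $P_A$, $(P_A+P_B)/2$, and $(P_A+2P_B)/3$ is larger than $P_0:=0.2988$.
\end{lemma}
\begin{proof}
From $c\ge2\sqrt3$ we get $\kappa\ge\sqrt6/(\sqrt3+1)>0.8965$. The ordering of the $P_V$, whose sum is $\kappa$, gives $P_A+P_C\ge\kappa/2$ and shows that the three averages are at least $\kappa/3>P_0$.

Since $z=c/(xy-1)$ and $1\le y\le c/2$,
\[
 p_A=\frac1{yz}=\frac{c-y-1/y}{c}\ge\frac12-\frac2{c^2}.
\]
If $c\ge2+2\sqrt2$, then $q\le\frac12+2/c^2<0.59$. Otherwise $q\le(c^2+4)/(\sqrt2\,c(c+2))$. This function decreases on $[2\sqrt3,2+2\sqrt2]$ and is less than $0.598$ at $2\sqrt3$.
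\end{proof}

\section{Packing Four Blocks}\label{sec:blocks}

We prove the main theorem by induction on the number of circles, for all non-obtuse triangles at once. Sections~\ref{sec:blocks} to~\ref{sec:greedy} carry out the induction step under the following assumptions.

\begin{quote}
The triangle $T$ is not obtuse. The circles $1,\dots,n$, where $n\ge2$, have radii $r_1\ge\dots\ge r_n>0$ with $\sum r_i^2=\kappa^2$. The bound~\eqref{eq:astar} is known to be sufficient for fewer than $n$ circles, in every non-obtuse triangle.
\end{quote}

The \emph{weight} of circle $i$ is $w_i=r_i^2/\kappa^2$, and $w(G)$ is the combined weight of a set $G$. The weights sum to $1$. By the induction hypothesis, a proper subset $G$ can be packed into a copy of $T$ scaled by $\sqrt{w(G)}$, and also into any right triangle of inradius $\kappa\sqrt{w(G)}$.

\begin{definition}
A \emph{block} is a proper subset $G$ of the circles. Its \emph{size} is $s(G)=r_i$ if $G=\{i\}$, and $s(G)=\sqrt{w(G)}$ otherwise. Let $r(G)$ be its smallest radius, with $r(\emptyset)=0$. Its \emph{reach} towards the vertex $V$ is
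\[
 R_V(G)=s(G)-p_V\,r(G).
\]
\end{definition}

Every block can be packed into a copy of $T$ scaled by $s(G)$, and $s(G)\le\sqrt{w(G)}$. A single circle has reach $R_V(\{i\})=q_Vr_i$. If $G$ is nonempty and all its circles have weight at least $e$, then
\begin{equation}\label{eq:reach}
 R_V(G)\le s(G)-P_V\sqrt e .
\end{equation}

\begin{lemma}\label{lm:four}
Partition the circles into blocks $G_A,G_B,G_C,G_0$, possibly empty, of sizes $s_A,s_B,s_C,s_0$. The circles can be packed into $T$ if
\begin{enumerate}
\item[(i)] $s_A+R_A(G)\le1$ for $G=G_B,G_C,G_0$,
\item[(ii)] $s_B+R_B(G_C)\le1$,
\item[(iii)] $s_B+R_B(G_0)\le1$ and $s_C+R_C(G_0)\le1$, and
\item[(iv)] $2s_0\le1+r(G_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use barycentric coordinates $\lambda=(\lambda_A,\lambda_B,\lambda_C)$. The center of a circle of radius $r$ in $T$ satisfies $\lambda_W\ge q_Wr/2$ for all $W$. So every point of the circle satisfies
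\[
 \lambda_V\le1-\tfrac12(2-q_V)r+\tfrac12q_Vr=1-p_Vr .
\]
After scaling, this says the following. When a block $G$ is packed into a homothetic copy of $T$ of ratio $\pm s(G)$, the coordinate $\lambda_V$ on its circles differs by at most $R_V(G)$ from its value on the side of the copy opposite to the image of $V$.

For $V=A,B,C$, pack $G_V$ into the part of $T$ where $\lambda_V\ge1-s_V$. Its circles satisfy $\lambda_W\le R_W(G_V)$ for $W\ne V$. By (i) and (ii), these three blocks do not overlap.

If $G_0$ is nonempty, choose numbers $k_V\in[R_V(G_0),\,1-s_V]$ with $\sum k_V=1+s_0$. The intervals are nonempty by (i) and (iii). Their left endpoints sum to $3s_0-r(G_0)$, which is at most $1+s_0$ by (iv). Their right endpoints sum to at least $1+s_0$, because $s_A+s_B+s_C+s_0\le2$ by the Cauchy--Schwarz inequality. So the choice is possible.

The inequalities $\lambda_V\le k_V$ define a homothetic copy of $T$ of ratio $-s_0$. Pack $G_0$ into it. Its circles satisfy $0\le k_V-R_V(G_0)\le\lambda_V\le1-s_V$ for all $V$. Hence they lie in $T$ and avoid the other blocks.
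\end{proof}

\section{Packing Large Circles}

In this section we place one or two circles by hand and pack the rest into a right triangle. Note that a right triangle with angle $\alpha$ and inradius $\tau$ has a leg of length $\tau(x+1)$ adjacent to that angle.

\begin{lemma}\label{lm:cut}
Let $0<\tau\le r$ and $r^2+\tau^2\le\kappa^2$. The right triangle of inradius $\tau$ that shares the angle at $A$ with $T$ and has a leg on $AB$ lies in $T$. It does not overlap the circle of radius $r$ in corner $B$.
\end{lemma}
\begin{proof}
The altitude through $C$, of length $h$, cuts $T$ into two right triangles with inradii $\rho_A=\frac h2(1-1/x)$ and $\rho_B=\frac h2(1-1/y)$. We have $\rho_A\ge\rho_B$ and $\rho_A(x+1)+\rho_B(y+1)=c$. Thus $\rho_A\ge\rho\ge\kappa/\sqrt2\ge\tau$, which proves the first claim.

The projections of the triangle and the circle onto $AB$ lie within distance $\tau(x+1)$ of $A$ and within distance $r(y+1)$ of $B$, respectively. Since $\tau\le r$ and $x\ge y$,
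\[
 \tau(x+1)+r(y+1)\le\tfrac12(\tau+r)(c+2)\le\frac{\kappa}{\sqrt2}(c+2)\le c .
\]
So the projections do not overlap.
\end{proof}

\begin{corollary}\label{cor:one}
If $w_1\ge1/2$, the circles can be packed into $T$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lm:cut} with $r=r_1$ and $\tau=\kappa\sqrt{1-w_1}$, and pack the circles $2,\dots,n$ into the right triangle.
\end{proof}

The zigzag rests on the following inequality, which is tight for the equilateral triangle.

\begin{lemma}\label{lm:ineq}
Let $\mu=\cos(60^\circ-\alpha)$ and $\eta=x+\sqrt3-2$. Then $\kappa^2H\le c^2\mu^2$, where
\[
 H=\Bigl(c\mu-\frac\eta2\Bigr)^2+\Bigl(\frac{3+\sqrt3}2\Bigr)^2+\Bigl(\frac{x+1}2\Bigr)^2 .
\]
\end{lemma}
\begin{proof}
We have $H=c^2\mu^2-c\mu\eta+N$ with
\[
 N=\frac{x^2+(\sqrt3-1)x+10+\sqrt3}2,\qquad \mu=\frac{x^2+2\sqrt3x-1}{2(x^2+1)} .
\]
By the definition of $\kappa$, it suffices to prove that $H\le c^2\mu^2$ or $H\le\frac12(c+2)^2\mu^2$.

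\emph{Case 1: $x\ge3.5$.} From $\beta\le90^\circ-\alpha/2$ we get $y\ge\sec\frac\alpha2+\tan\frac\alpha2\ge1+1/x$. Substituting $c\ge x+1+1/x$ and expanding gives
\begin{align*}
 2(x^2+1)(c\mu\eta-N)\ge{}&2\sqrt3x^3-(7+2\sqrt3)x^2+(6-3\sqrt3)x\\
 &-(3+6\sqrt3)+(2-\sqrt3)/x .
\end{align*}
The right side exceeds $1.6x^2-13.4>0$. Hence $H\le c^2\mu^2$.

\emph{Case 2: $x<3.5$.} Put $\delta=x-\sqrt3\in[0,1.77)$ and $\nu=1-\mu$. Then
\[
 0\le\nu=\frac{\delta^2}{2(\delta^2+2\sqrt3\delta+4)}\le\frac{\delta}{8+4\sqrt3}\le0.067\,\delta .
\]
Let $Z=(c-2)\mu-\eta$. Completing the square in $c$ yields
\begin{align}
 \tfrac12(c+2)^2\mu^2-H&=4\mu^2+2\mu\eta+\tfrac12\eta^2-N-\tfrac12Z^2\notag\\
 &=\tfrac12(1+\sqrt3)\delta-\nu(4+4\sqrt3+2\delta)+4\nu^2-\tfrac12Z^2\notag\\
 &\ge0.396\,\delta-\tfrac12Z^2.\label{eq:Z}
\end{align}
To bound $Z$, write
\[
 Z=(y-\sqrt3)-\nu(c-2)=(1-\nu)(y-\sqrt3)-\nu(\delta+2\sqrt3-2).
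\]
As $T$ is not obtuse, $\beta\ge45^\circ$, and so $y\le1+\sqrt2$. Together with $y\le x$ this gives $Z\le\min\{\delta,0.683\}$. If $Z\ge0$, it follows that $Z^2/2\le0.342\,\delta$.

On the other hand, $x+2y\ge\sigma\ge3\sqrt3$ gives $y-\sqrt3\ge-\delta/2$. Therefore
\[
 -Z\le\delta/2+\nu(\delta/2+2\sqrt3-2)\le0.658\,\delta .
\]
If $Z<0$, it follows that $Z^2/2\le0.384\,\delta$. In both cases~\eqref{eq:Z} is nonnegative.
\end{proof}

\begin{lemma}[Zigzag]\label{lm:zigzag}
If $w_1<1/2$, $r_1<2q_A$, and $q_Br_1+r_2>1$, then the circles can be packed into $T$.
\end{lemma}
\begin{proof}
First we show that $r_1\le\sqrt3\,r_2$. We have $r_1<2q_A\le4(1-q_B)$, so $q_B<1-r_1/4$. If $r_2<r_1/\sqrt3$, then
\[
 1<q_Br_1+r_2<r_1\bigl(1+1/\sqrt3-r_1/4\bigr).
\]
But the right side is increasing for $r_1\le1/\sqrt2$ and is less than $0.991$ at $1/\sqrt2$. This is a contradiction.

Choose Cartesian coordinates $(X,Y)$ with
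\[
 A=(0,0),\quad C=(b,0),\quad B=(c\cos\alpha,\,c\sin\alpha),\quad I=(x,1).
\]
Let $\tau=\sqrt{\kappa^2-r_1^2-r_2^2}$ and $d=\tau(x+1)$. The line $X=d$ cuts a right triangle $\Delta$ of inradius $\tau$ from the angle at $A$. We pack the circles $3,\dots,n$ into $\Delta$. Circle~$1$ goes into corner $B$, with center $M_1=(X_1,Y_1)=r_1I+(1-r_1)B$. The tentative center of circle~$2$ is $M_2=(d+r_2,\,r_2)$.

For the unit vector $g=(\frac12,\frac{\sqrt3}2)$ we have $g\cdot B=c\mu$ and $g\cdot I=1+\eta/2$. Hence
\[
 g\cdot(M_1-M_2)-r_1-r_2=c\mu-r_1\Bigl(c\mu-\frac\eta2\Bigr)-r_2\frac{3+\sqrt3}2-\tau\frac{x+1}2 .
\]
By Cauchy--Schwarz this is at least $c\mu-\kappa\sqrt H$, so Lemma~\ref{lm:ineq} gives
\begin{equation}\label{eq:sep}
 g\cdot(M_1-M_2)\ge r_1+r_2 .
\end{equation}

Next, $r_1+q_Br_2\ge q_Br_1+r_2>1$. Since $B$ has height $2/q_B$, this implies
\[
 0\le Y_1-r_2=r_1-r_2+2(1-r_1)/q_B<r_1+r_2 .
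\]
Inserting this into~\eqref{eq:sep}, and then using $r_1\le\sqrt3\,r_2$, we obtain
\begin{equation}\label{eq:X}
 X_1-(d+r_2)\ge(2-\sqrt3)(r_1+r_2)\ge r_1-r_2 .
\end{equation}
Thus circle~$1$ lies in the half-plane $X\ge d$ and avoids $\Delta$. As it touches the segment $AB$, we also get $d\le c\cos\alpha$, so $\Delta\subseteq T$. It remains to place circle~$2$.

If $d+r_2<xr_2$, put it into corner $A$. Its center is then $(xr_2,r_2)$, so it lies in $X\ge d$. It avoids circle~$1$ by Lemma~\ref{lm:cut}, being the incircle of the right triangle of that lemma for $\tau=r_2$.

If $d+r_2\ge xr_2$, center it at $M_2$. It lies within the angle at $A$, it lies in $X\ge d$, and it avoids circle~$1$ by~\eqref{eq:sep}. Finally, both $M_1-M_2$ and the outer normal $(\sin\gamma,\cos\gamma)$ of $BC$ have nonnegative coordinates. So $M_2$ lies on the inner side of $BC$, at distance at least $r_1\ge r_2$ from it, and circle~$2$ lies in $T$.
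\end{proof}

\section{Greedy Splitting with a Tail}\label{sec:greedy}

Algorithm~\ref{alg:split} forms the blocks for Lemma~\ref{lm:four}. After its $j$th step, the \emph{tail} $\{j+1,\dots,n\}$ has weight $t_j=w_{j+1}+\dots+w_n$.

\begin{definition}
A bucket $G$ is \emph{obstructing} after step $j$ if $\sqrt{t_j}+R_A(G)>1$.
\end{definition}

\begin{algorithm}
\caption{\textsc{TailSplit}}\label{alg:split}
\begin{algorithmic}
\Require The triangle $T$ and the circles $1,\dots,n$, largest first
\Ensure Three buckets and a tail
\State Create three empty buckets
\For{$j=1,\dots,n$}
 \State Add circle $j$ to a bucket of least weight
 \If{no bucket is obstructing}
  \State \Return the buckets and the tail $\{j+1,\dots,n\}$
 \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Since $t_n=0$, the algorithm returns, say in step $m$. Let $u=w_m$; every circle in a bucket has weight at least $u$. We always take the tail as $G_A$, so condition~(i) of Lemma~\ref{lm:four} holds however the buckets are assigned to $G_B,G_C,G_0$. We must find an assignment that satisfies (ii)--(iv).

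For $e>0$ put $\varepsilon_V(e)=P_V\sqrt e+P_V^2e/2$. The inequality $\sqrt w+\sqrt{w'}\le\sqrt{2(w+w')}$ shows that
\begin{equation}\label{eq:pair}
 w+w'\le\tfrac12+\varepsilon_V(e)\quad\Longrightarrow\quad\sqrt w+\sqrt{w'}\le1+P_V\sqrt e .
\end{equation}
An obstructing bucket forces the other two to be light.

\begin{lemma}\label{lm:obs}
Let $G$ be obstructing after some step, and let $W$ be the combined weight of the other two buckets at that time.
\begin{enumerate}
\item[(a)] If $G=\{i\}$, then $W<D(\sqrt{w_i})$, where
\[
 D(s):=2qs-(1+q^2)s^2\le\frac{q^2}{1+q^2}<0.265 .
\]
\item[(b)] If all circles in $G$ have weight at least $e$, then $W<\frac12-\varepsilon_A(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t$ be the weight of the tail, so that $W=1-w(G)-t$. In (a) we have $\sqrt t>1-q\sqrt{w_i}>0$, and squaring gives $W<D(\sqrt{w_i})$. The numerical bound follows from $q<0.6$. In (b), inequality~\eqref{eq:reach} gives $\sqrt t+\sqrt{w(G)}>1+P_A\sqrt e$. By~\eqref{eq:pair}, $t+w(G)>\frac12+\varepsilon_A(e)$.
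\end{proof}

The first three circles go into different buckets. If some bucket is obstructing after one of these steps, then so is $\{1\}$, which has the largest reach.

\begin{lemma}\label{lm:early}
If $w_1<1/2$ and $m\le2$, the circles can be packed into $T$.
\end{lemma}
\begin{proof}
If $m=1$, apply Lemma~\ref{lm:four} with $G_B=\{1\}$. If $m=2$ and $q_Br_1+r_2\le1$, apply it with $G_C=\{1\}$ and $G_B=\{2\}$.

In the remaining case $m=2$ and $q_Br_1+r_2>1$. The bucket $\{1\}$ was obstructing after step~$1$, so $D(\sqrt{w_1})>0$. This gives $r_1\le\sqrt{w_1}<2q\le2q_A$, and Lemma~\ref{lm:zigzag} applies.
\end{proof}

From now on $m\ge3$, so all three final buckets are nonempty.

\begin{lemma}\label{lm:light}
If any two final buckets together weigh at most $\frac12+P_C\sqrt u$, the circles can be packed into $T$.
\end{lemma}
\begin{proof}
By~\eqref{eq:pair}, the sizes of any two buckets sum to at most $1+P_C\sqrt u$. As $P_C\le P_B$, conditions (ii) and (iii) follow from~\eqref{eq:reach} for every assignment. If $G_0$ is a bucket of least size, then $2s_0\le1+\kappa\sqrt u\le1+r(G_0)$, which is~(iv).
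\end{proof}

Some bucket was obstructing after step $m-1$. The next two lemmas distinguish whether it held one circle or several.

\begin{lemma}\label{lm:single}
If $m\ge3$ and a bucket $G=\{i\}$ is obstructing after step $m-1$, the circles can be packed into $T$.
\end{lemma}
\begin{proof}
Let $s=\sqrt{w_i}$ and $D=D(s)$. After step $m-1$, the other two buckets together weigh less than $D$. If $m\ge4$, both are nonempty, so $u<D/2$.

Suppose that circle $m$ goes into $G$. Then $G$ was a lightest bucket and $m\ge4$. Any two final buckets weigh less than $D+u<3D/2<1/2$, and Lemma~\ref{lm:light} applies.

Otherwise circle $m$ goes into the lighter of the other two buckets. The heavier one is nonempty and so weighs at least $u$. Hence each of these two final buckets weighs less than $D$. Call them $G_B$ and $G_C$, and let $G_0=G$. Condition (iv) reads $r_i\le1$.

For (iii), let $q'=\kappa q_C$. Since $2q_A+q_C\le2$, the AM--GM inequality gives $2qq'\le2q_Aq_C\le1$. The quadratic polynomial
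\[
 (1-q's)^2-D(s)=1-2(q+q')s+(1+q^2+q'^2)s^2
\]
has discriminant $4(2qq'-1)\le0$ and is therefore nonnegative. Thus $\sqrt D+q's\le1$. This proves (iii), because $R_B(G_0)\le R_C(G_0)=q's$.

For (ii), assume first that $m\ge4$. Then $w(G_B)+w(G_C)<D+u<1/2$, so $s_B+s_C\le1$. If $m=3$, both buckets are single circles of radius less than $\sqrt D$. Moreover $\sqrt D\le q_A\le2(1-q_B)$ and $\sqrt D<0.515$. Hence
\[
 s_B+R_B(G_C)<\sqrt D\,(1+q_B)\le\sqrt D\,\bigl(2-\tfrac12\sqrt D\bigr)<1 .
\]
So Lemma~\ref{lm:four} applies.
\end{proof}

\begin{lemma}\label{lm:multi}
If a bucket $G$ with at least two circles is obstructing after step $m-1$, the circles can be packed into $T$.
\end{lemma}
\begin{proof}
Let $j$ be the last circle of $G$ at that time, so that $4\le j<m$. Put $e=w_j\ge u$ and $v=w(G)-e$, and write $\varepsilon_V$ for $\varepsilon_V(e)$. Let $w'\ge w''$ be the weights of the other two buckets after step $m-1$. The greedy rule and Lemma~\ref{lm:obs}(b) give
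\begin{equation}\label{eq:basic}
 v\le w'',\qquad w'+w''<\tfrac12-\varepsilon_A,\qquad w''<\tfrac14-\tfrac12\varepsilon_A .
\end{equation}
The bucket $\{1\}$ was obstructing after step~$3$, so $w_2+w_3<0.265$ by Lemma~\ref{lm:obs}(a). Therefore $e<0.1325$, and
\[
 \sqrt u\le\sqrt e<0.365<\kappa/2\le P_A+P_C .
\]
Together with~\eqref{eq:basic} and $\varepsilon_A\ge P_A\sqrt e\ge P_A\sqrt u$, this yields
\begin{equation}\label{eq:two}
 w'+w''+u<\tfrac12+P_C\sqrt u,\qquad w'+w''+e<\tfrac12+P_C\sqrt e .
\end{equation}

If circle $m$ goes into $G$, then $G$ was a lightest bucket. Any two final buckets then weigh at most $w'+w''+u$, and Lemma~\ref{lm:light} applies.

Otherwise, let $G_0=G$, let $G_B$ be the bucket of final weight $w''+u$, and let $G_C$ be the bucket of weight $w'$. We verify the conditions using~\eqref{eq:reach} and~\eqref{eq:pair}. The first inequality in~\eqref{eq:two} gives (ii). Since $w(G_0)\le w''+e$, the second gives $s_C+R_C(G_0)\le1$. Condition (iv) holds because
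\[
 2s_0\le\sqrt{1+4e}\le1+2e\le1+\kappa\sqrt e=1+r(G_0).
\]
The last condition, $s_B+R_B(G_0)\le1$, follows from
\begin{equation}\label{eq:star}
 (v+e)+(w''+u)\le\tfrac12+\varepsilon_B .
\end{equation}
We assume that~\eqref{eq:star} fails and show that the algorithm would have returned before step $j$.

Let $\varepsilon_0=P_0\sqrt e+P_0^2e/2$. This expression is convex and increasing in $P_0$. By Lemma~\ref{lm:const}, each of $\varepsilon_A$, $(\varepsilon_A+\varepsilon_B)/2$, and $(\varepsilon_A+2\varepsilon_B)/3$ is therefore at least $\varepsilon_0$. The failure of~\eqref{eq:star}, together with~\eqref{eq:basic} and $u\le e$, gives
\begin{equation}\label{eq:v}
 v>\tfrac14+\tfrac12\varepsilon_A+\varepsilon_B-2e\ge\tfrac14+0.4482\sqrt e-1.934\,e .
\end{equation}
Comparing the first inequality with $v<\frac14-\frac12\varepsilon_A$, we get $e>(\varepsilon_A+\varepsilon_B)/2\ge\varepsilon_0$. Hence
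\begin{equation}\label{eq:elow}
 \sqrt e>\frac{P_0}{1-P_0^2/2}>0.3127,\qquad\varepsilon_0>0.0977,\qquad w'+w''<0.4023 .
\end{equation}
As $0.3127<\sqrt e<0.365$, inequality~\eqref{eq:v} also shows that
\[
 v+e>\tfrac14+\sqrt e\,(0.4482-0.934\sqrt e)>0.28>w_2+w_3 .
\]

Consider the buckets after step $j-1$. At that time, the one that becomes $G$ has weight $v$ and is a lightest bucket. We claim that the other two each weigh at least $2e$. If $G$ has three or more circles, this follows from $v\ge2e$. If $G$ has two circles, then $v+e>w_2+w_3$ implies $v>w_2$, so its first circle is circle~$1$. Each of the other buckets then weighs more than $w_2$, and so contains at least two circles, each of weight at least $e$. This proves the claim.

It follows that $4e\le w'+w''<0.4023$, so $\sqrt e<0.3172$. The right side of~\eqref{eq:v} is decreasing in this range, and we obtain $v>0.197$. Thus after step $j-1$ every bucket weighs more than $0.197$. By~\eqref{eq:elow}, every bucket also weighs less than $0.4023-0.197=0.2053$. For a bucket of weight $w$ we have $t_{j-1}<0.606-w$, and so
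\[
 \sqrt{t_{j-1}}+\sqrt w<\sqrt{0.4007}+\sqrt{0.2053}<1.09<1+P_A\sqrt e .
\]
Here we used that $\sqrt{0.606-w}+\sqrt w$ increases for $w\le0.303$. By~\eqref{eq:reach}, no bucket is obstructing after step $j-1$. This contradicts $j-1<m$. Hence~\eqref{eq:star} holds, and Lemma~\ref{lm:four} applies.
\end{proof}

\section{Packing into Triangles}

We can now combine the cases.

\begin{theorem}\label{th:main}
Let $T$ be any triangle, with inradius $R$, longest side $c$, and area $F$. Every set of circles whose combined area exceeds neither the area of the incircle nor that of the twincircles can be packed into $T$. This bound is tight, so the critical density is
\[
 \phi(T)=\frac{\pi R^2}{F}\,\min\Bigl\{1,\ \frac{2c^2}{(c+2R)^2}\Bigr\}.
\]
\end{theorem}
\begin{proof}
Scale to $R=1$. For any area above $\pi\kappa^2$, either one circle or two equal circles of that combined area cannot be packed, by Lemma~\ref{lm:twin}. So the bound cannot be improved.

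If $T$ is obtuse, then $\kappa=1$, and the bound is sufficient by Theorem~\ref{th:fms}. For non-obtuse triangles we use induction on the number $n$ of circles. A single circle of radius at most $\kappa\le1$ fits into the incircle. For $n\ge2$, we may enlarge the circles until $\sum r_i^2=\kappa^2$, so the assumptions of Section~\ref{sec:blocks} hold.

If $w_1\ge1/2$, apply Corollary~\ref{cor:one}. Otherwise run \textsc{TailSplit}, and let it return in step $m$. If $m\le2$, apply Lemma~\ref{lm:early}. If $m\ge3$, some bucket was obstructing after step $m-1$, and Lemma~\ref{lm:single} or Lemma~\ref{lm:multi} applies.
\end{proof}

\subsection{Analysis}

The proof translates directly into a recursive algorithm. We count arithmetic operations, comparisons, and square roots as single operations.

\begin{theorem}
For a non-obtuse triangle, the packing of Theorem~\ref{th:main} can be computed with $\mathcal O(n^2)$ operations. The algorithm approximates the area of the smallest container similar to $T$ within a factor of $1/\phi(T)$.
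\end{theorem}
\begin{proof}
The circles are sorted once. Every call with at least two circles splits them into at least two nonempty parts, so there are $\mathcal O(n)$ calls. A call takes linear time for \textsc{TailSplit}, and constant time to choose the case and position its subcontainers.

Circles of combined area $a_0$ are packed into a copy of $T$ of area $a_0/\phi(T)$, whereas every feasible container has area at least $a_0$.
\end{proof}

\section{The Problem with Rectangles}

The incircle and the twincircles also determine the critical density of the square~\cite{FMS} and of the circle~\cite{FKS}, and the twincircles are suggested in~\cite{FMS} as the worst case for nearly square rectangles. One may therefore ask whether these two instances suffice for all convex containers, or at least for all rectangles. They do not.

\begin{proposition}
There are three equal circles that cannot be packed into a $1.35\times1$ rectangle, although their combined area is smaller than that of the largest inscribed circle and that of the twincircles.
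\end{proposition}
\begin{proof}
Take three circles of diameter $0.576$. Their centers must lie in a $0.774\times0.424$ rectangle, so two of them lie in the same $0.387\times0.424$ half of it. This is impossible, because $0.387^2+0.424^2<0.576^2$.

A circle of diameter $1$ fits. So do two circles of diameter $0.706$ in opposite corners, because $0.644^2+0.294^2>0.706^2$. Finally, $3\cdot0.576^2<2\cdot0.706^2<1$.
\end{proof}

\section{Conclusion}

The critical density for packing circles is now known for every triangle, and a worst case always consists of one circle or of two equal circles.

For \textbf{rectangles}, at least three circles must be taken into account, and we do not know whether one, two, or three equal circles always give the worst case. Our induction does not carry over directly. It gains room where a rounded corner of one subcontainer meets a side of another, whereas the cells of a subdivided rectangle meet side to side. For general \textbf{convex containers}, it would be interesting to know whether the worst case is always attained by a bounded number of circles.

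\end{document}
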